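\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}{Remark}
\newtheorem{exam}{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\AS}{\mathcal L}
\newcommand{\HH}{\mathbb H}
\newcommand{\U}{\mathrm U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The cohomology rings of Fano schemes of Hermitian hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a prime power and let $X_r$ be the variety of $r$-dimensional subspaces of $\overline{\F}_q^{\,n}$ on which $x_1^{q+1}+\dots+x_n^{q+1}$ vanishes. We present the $\ell$-adic cohomology ring of $X_r$ by generators and relations, together with its action of the unitary group $\U_n(q)$, for all $q$ and all $n>2r$. The generators are tautological Chern classes and classes coming from the Weil representation. The invariant subring is a complete intersection, with a basis of Macdonald polynomials at the parameters $(-q,q^2)$. For $n=2r+1$, the case that occurs in unitary Shimura varieties, the whole ring is the algebra of unitary coinvariants in the tensor powers of the Weil representation. We also obtain a closed formula for the Betti numbers, extending the computations of Cheng and Muller for $n=2r+1$.
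\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Hermitian hypersurface is the Fermat hypersurface of degree $q+1$ over $\overline\F_q$. Its Fano schemes $X_r$, which parametrize its linear subspaces, are smooth projective varieties of dimension $r(n-2r)$, independently of $q$. They occur in the representation theory of finite unitary groups \cite{DL,Lu76} and in the supersingular loci of unitary Shimura varieties \cite{VW,LZ}. Cheng \cite{Ch} has studied them systematically as Fano schemes of smooth $q$-bic hypersurfaces.

Their cohomology has been computed at the two ends of the range of $r$. For $r=1$, Tate and Thompson showed that the primitive cohomology is an irreducible representation of $\U_n(q)$ \cite{Ta,HM}; see \cite{Ha} for recent work on the intersection form. For $n=2r+1$, Lusztig's results on Coxeter varieties \cite{Lu76} were used by Muller \cite{Mu} to determine the cohomology groups as representations, by Cheng \cite{Ch} to find the Betti numbers, and by Li and Zhang \cite{LZ} to describe the Tate classes. Li \cite{Li} computed the degree in the same case. In the intermediate range, Cheng singles out the schemes of lines and the Fano schemes with trivial canonical bundle as cases for future work \cite[Introduction]{Ch}. The additive structure could in principle be extracted from Lusztig's formula in terms of Hecke algebra characters \cite[3.8]{Lu84}, but that formula does not give the cup product. As far as we know, the ring structure has remained open even for $n=2r+1$. We determine it for all $q$ and all $n>2r$.

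Our presentation has the same shape as that of King and Newstead \cite{KN} for moduli of rank two bundles on a curve. In place of the exterior algebra on the cohomology of the curve, it has an algebra built from the Weil representation, which maps to cohomology by a finite field analogue of the Kudla--Millson classes \cite{KM}. The proof uses two known devices. One is the stratification of a product by relative position, as in the proof of the orthogonality relations in \cite{DL}. The other is to find relations forming a regular sequence and then compare dimensions, as is done for Hessenberg varieties in \cite{AHHM}. Along the way we describe all $\U_n(q)$-equivariant linear maps between the cohomology groups of any two of the $X_r$ (Proposition~\ref{prop:corr}).

\section{Background on Fano schemes of Hermitian hypersurfaces}\label{sec:background}

We first fix notation and collect the known results that we need. Varieties are over $\Bbbk=\overline\F_q$. Cohomology has coefficients in $K=\overline{\mathbb Q}_\ell$ with $\ell\nmid q$, and Tate twists are omitted. We write $\gauss{a}{b}_t$ for the Gaussian binomial coefficient.

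For a matrix $g$, let $g^*$ be its transpose with all entries raised to the $q$-th power. Put $V=\Bbbk^n$ and $\beta(x,y)=x^*y$, and let
\[
G=\U_n(q)=\{g\in\GL_n\mid g^*g=1\}.
\]
By Lang's theorem, the \textbf{Gram map} $g\mapsto g^*g$ is an \'etale Galois covering $\GL_n\to\GL_n$ with group $G$. For $0\le r\le n/2$, the \textbf{Fano scheme} is
\[
X_r=\{S\subseteq V\mid \dim S=r,\ \beta(S,S)=0\}.
\]
Throughout, $m=n-2r$. The variety $X_r$ is smooth and projective of dimension $rm$ \cite{Ch}. We write $\chi(X_r)$ for the virtual $G$-module $\sum_i(-1)^iH^i(X_r)$.

We also use $S$ for the tautological bundle. The bundle $S^\perp=\{y\mid\beta(S,y)=0\}$ contains $S$, and $V/S^\perp$ is dual to the pullback of $S$ by the $q$-power Frobenius. Hence the Chern polynomials $c(z)$ of $S$ and $a(z)$ of the rank $m$ bundle $S^\perp/S$ satisfy
\begin{equation}\label{eq:whitney}
c(z)\,a(z)\,c(-qz)=1.
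\end{equation}

Let $\mathbf B\subset\GL_n$ be the upper triangular group. For a permutation matrix $u$, the set
\[
\{g\mathbf B\mid g^*g\in\mathbf B^*u\mathbf B\}
\]
is a Deligne--Lusztig variety. By \cite{DL,LS}, its compactly supported Euler characteristic is the virtual $G$-module
\begin{equation}\label{eq:DL}
\sum_{\lambda\vdash n}\varepsilon_\lambda\,\chi^\lambda(u)\,L_\lambda .
\end{equation}
Here the $\chi^\lambda$ are the irreducible characters of $\mathfrak S_n$, the signs $\varepsilon_\lambda$ do not depend on $u$, and the $L_\lambda$ are distinct irreducible $G$-modules, the \textbf{unipotent representations}. We put $L_j=L_{(n-j,j)}$ for $j\le n/2$, and $L_j=0$ for $j>n/2$. For $j\le n/2$,
\begin{equation}\label{eq:dim}
\dim L_j=\Bigl|\gauss{n}{j}_{-q}-\gauss{n}{j-1}_{-q}\Bigr|.
\end{equation}

By \cite{De}, the Borel--Moore homology group $H_i(Y)$ of a variety has weights $\ge -i$. Its \textbf{pure part} $PH_i(Y)$ is the part of weight $-i$, which contains the cycle classes. For $Y'\subseteq Y$ closed, the sequence
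\begin{equation}\label{eq:pure}
PH_i(Y')\to PH_i(Y)\to PH_i(Y\setminus Y')\to0
\end{equation}
is exact. For $Y$ smooth, Poincar\'e duality identifies $PH_*(Y)$ with the ring $PH^*(Y)$ formed by the weight $i$ parts of the $H^i(Y)$. This is all of $H^*(Y)$ if $Y$ is also projective.

\begin{lemm}\label{lemm:frame}
Let $\widetilde Y$ be the frame bundle of a vector bundle on a smooth variety $Y$. Then $PH^*(Y)\to PH^*(\widetilde Y)$ is surjective, and its kernel is generated by the Chern classes of positive degree.
\end{lemm}

\begin{proof}
For a line bundle, apply \eqref{eq:pure} to the zero section. In general, $\widetilde Y$ is an affine space bundle over a tower of $\mathbb G_m$-bundles over the flag bundle. So $PH^*(\widetilde Y)$ is the pure cohomology of the flag bundle modulo the Chern roots, and the projective bundle formula finishes the proof.
\end{proof}

Finally, fix a nontrivial additive character of the prime field. For a function $f$ on a variety, let $\AS(f)$ be the corresponding Artin--Schreier sheaf. It is canonically trivial where $f=0$. We use the K\"unneth and trace formulas and two standard facts \cite{SGA}.
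\begin{itemize}
\item[(A1)] $H_c^*(\mathbb A^1,\AS(x^{q+1}))$ is concentrated in degree $1$ and has dimension $q$.
\item[(A2)] Let $M$ be a vector space, let $f$ be a function on $M\times Y$ that is linear in $M$, and let $Y_0=\{y\mid f(\cdot,y)=0\}$. Restriction to $M\times Y_0$ gives an isomorphism $H_c^{i+2\dim M}(M\times Y,\AS(f))\cong H^i_c(Y_0)$.
\end{itemize}

\section{Statement of the main theorem}\label{sec:statement}

The presentation has two ingredients: a sequence of polynomials $f_d$ and an algebra $\B$.

Let $c_1,\dots,c_r,a_1,\dots,a_m$ be variables with $\deg c_i=\deg a_i=2i$. Put $c_0=a_0=1$, and let $c_i=0$ for $i>r$ and $a_i=0$ for $i>m$. Define
\begin{equation}\label{eq:f}
f_d=\sum_{i+e=d}\bigl(1-(-q)^{2i+e}\bigr)c_ia_e\qquad(1\le d\le r+m),
\end{equation}
and
\[
R_{r,m}=K[c_1,\dots,c_r,a_1,\dots,a_m]/(f_1,\dots,f_{r+m}).
\]
With $c(z)=\sum c_iz^i$ and $a(z)=\sum a_iz^i$, the relations say that
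\begin{equation}\label{eq:functional}
c(z)\,a(z)=c(q^2z)\,a(-qz).
\end{equation}
Thus $R_{r-j,m}$ is the quotient of $R_{r,m}$ by the $c_i$ with $i>r-j$.

\begin{exam}
For $r=m=2$ the polynomials are
\begin{align*}
f_1&=(1-q^2)c_1+(1+q)a_1, &
f_2&=(1-q^4)c_2+(1+q^3)c_1a_1+(1-q^2)a_2,\\
f_3&=(1+q^5)c_2a_1+(1-q^4)c_1a_2, &
f_4&=(1-q^6)c_2a_2.
\end{align*}
\end{exam}

Next, put $\omega=H^n_c(V,\AS(\beta(x,x)))$. This is a $G$-module of dimension $q^n$. It is a geometric model of the Weil representation (see \cite{IT}), although we only use its definition. Regard $x=(x_1,\dots,x_j)\in V^j$ as an $n\times j$ matrix. By (A1) and the K\"unneth formula,
\[
\omega^{\otimes j}=H_c^{nj}\bigl(V^j,\AS(\tr x^*x)\bigr),
\]
and the cohomology in other degrees is zero. The group $\U_j(q)$ acts on $V^j$ by right multiplication. This action preserves $\tr x^*x$ and commutes with $G$. Taking coinvariants, we define
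\[
\B_j=(\omega^{\otimes j})_{\U_j(q)},\qquad \B=\bigoplus_{j\ge0}\B_j .
\]
Since $\U_i(q)\times\U_j(q)\subseteq\U_{i+j}(q)$, the space $\B$ is a quotient algebra of the tensor algebra on $\omega$. In particular it is generated by $\B_1$. It does not depend on $r$, except that we place $\B_j$ in degree $jm$. It is graded commutative, because $\U_j(q)$ contains the permutation matrices and $m\equiv n\pmod 2$.

\begin{prop}\label{prop:B}
For $j\le(n+1)/2$ we have $\B_j\cong L_j\oplus L_{j-2}\oplus L_{j-4}\oplus\cdots$ as $G$-modules.
\end{prop}

For such $j$ we regard $L_j$ as a subspace of $\B_j$. For $n\ge3$ we let $\gamma$ be a generator of the line $\B_2^G$. Our main result is the following.

\begin{theo}\label{theo:main}
Let $q$ be any prime power, $r\ge1$ and $m=n-2r\ge1$. There is a $G$-equivariant isomorphism of graded $K$-algebras
\[
\B[c_1,\dots,c_r,a_1,\dots,a_m]/I\;\cong\;H^*(X_r)
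\]
sending $c_i$ to $c_i(S)$ and $a_i$ to $c_i(S^\perp/S)$, where the ideal $I$ is generated by
\[
f_1,\dots,f_{r+m},\qquad \gamma-a_m,\qquad c_iL_j\quad(0\le i\le r,\ \ 1\le j\le r+1,\ \ i+j>r).
\]
Moreover, multiplication induces an isomorphism of graded $R_{r,m}[G]$-modules
\begin{equation}\label{eq:module}
\bigoplus_{j=0}^r L_j\otimes R_{r-j,m}\;\cong\;H^*(X_r),
\end{equation}
with $L_j$ in degree $jm$.
\end{theo}

We record three consequences.

\begin{coro}\label{coro:betti}
The Poincar\'e polynomial of $X_r$ is
\[
\sum_{j=0}^r\Bigl|\gauss{n}{j}_{-q}-\gauss{n}{j-1}_{-q}\Bigr|\;t^{jm}\,\gauss{r-j+m}{m}_{t^2}.
\]
\end{coro}

\begin{coro}\label{coro:max}
If $n=2r+1$, then $H^*(X_r)\cong\B$ as graded algebras with $G$-action. In particular $H^*(X_r)$ is generated by $H^1(X_r)$.
\end{coro}

\begin{coro}\label{coro:mac}
We have $H^*(X_r)^G=R_{r,m}$. Evaluate the Macdonald polynomials $P_\lambda(\,\cdot\,;-q,q^2)$ at the Chern roots of the dual of $S$. Those with $\lambda\subseteq(m^r)$ form a basis of $H^*(X_r)^G$, and all others vanish.
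\end{coro}

The following special cases can be compared with earlier work.

\begin{rema}
Let $m=1$. Then $f_d=0$ reads $(q^{2d}-1)c_d=(q^{2d-1}+1)c_{d-1}a_1$. The number $\int(-1)^rc_r$ counts the points of $X_r$ contained in a coordinate hyperplane, and there are $\prod_{d=1}^r(q^{2d-1}+1)$ of these \cite{Ch}. So the Pl\"ucker degree is
\[
\int_{X_r}(-c_1)^r=\prod_{d=1}^r\frac{q^{2d}-1}{q-1},
\]
as found in \cite{Li,Ch}.
\end{rema}

\begin{rema}
Let $q=r=2$, so that $X_r$ parametrizes the lines on a cubic. For $n=5$ we get the Betti numbers $1,10,45,10,1$ of \cite{CG}. For $n=6$ we get the even Betti numbers $1,23,276,23,1$ of \cite{BD}.
\end{rema}

\begin{rema}
The canonical bundle of $X_r$ is trivial when $n=r(q+1)$ \cite{Ch}. For $q=2$ and $r=3$ this gives a ninefold, whose Betti numbers $b_0,\dots,b_9$ are
\[
1,\ 0,\ 1,\ 170,\ 2,\ 170,\ 14367,\ 340,\ 14367,\ 194140 .
\]
\end{rema}

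\section{Proof of the main theorem}\label{sec:proof}

We first show that the $f_d$ form a regular sequence. We then construct a surjection as in \eqref{eq:module} and prove that it is bijective by comparing dimensions. The remaining steps determine $\B$ and map it to $H^*(X_r)$. Until the last step we allow $r=0$ and $m=0$.

\subsection{The ring $R_{r,m}$}

\begin{lemm}\label{lemm:R}
\begin{enumerate}
\item The coefficients of \eqref{eq:whitney} and of \eqref{eq:functional} define the same ideal.
\item The $f_d$ form a regular sequence, and $R_{r,m}$ has Hilbert series $\gauss{r+m}{m}_{t^2}$.
\item If $r,m\ge1$, then the ideals $(c_r)$ and $(a_m)$ of $R_{r,m}$ are the annihilators of each other.
\item If $m\ge1$, then $a_m^r\ne0$ in $R_{r,m}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $h(z)=c(z)a(z)c(-qz)$. Multiplying by the invertible power series $c(-qz)$ turns \eqref{eq:functional} into $h(z)=h(-qz)$. Since $-q$ is not a root of unity in $K$, this is equivalent to $h=1$, proving (1).

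Over a field, a product of polynomials equals $1$ only if each factor is constant. So the $r+m$ homogeneous polynomials $f_d$ in $r+m$ variables vanish together only at the origin. They therefore form a regular sequence, and their degrees give the Hilbert series in (2).

The relation $f_{r+m}$ gives $c_ra_m=0$. Also $R_{r,m}/(c_r)=R_{r-1,m}$ and $R_{r,m}/(a_m)=R_{r,m-1}$. By (2), the dimensions of these two quotients add up to $\dim R_{r,m}$, which proves (3). For $r\ge1$ it follows that $a_m^r\neq0$ in $R_{r,m}$ if and only if $a_m^{r-1}\ne0$ in $R_{r-1,m}$. This gives (4) by induction.
\end{proof}

By (1), the Chern classes make $H^*(X_r)$ an $R_{r,m}$-algebra.

\subsection{Equivariant correspondences}

For $d\le r$, let $X_{d,r}$ be the variety of pairs $W\subseteq S$ with $W\in X_d$ and $S\in X_r$. Let $\pi\colon X_{d,r}\to X_r$ and $\sigma\colon X_{d,r}\to X_d$ be the projections. Since $\pi$ is a Grassmann bundle, $X_{d,r}$ is smooth and projective. We use primes for the corresponding objects on $X_{d,j}$.

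\begin{prop}\label{prop:corr}
Let $j\le r\le n/2$. The space of $G$-equivariant linear maps $H^*(X_j)\to H^*(X_r)$ is spanned by the maps
\begin{equation}\label{eq:corr}
\xi\longmapsto\pi_*\bigl(\phi\cdot\sigma^*\sigma'_*(\phi'\cdot\pi'^*\xi)\bigr),
\end{equation}
where $0\le d\le j$, and $\phi$ and $\phi'$ are polynomials in the Chern classes of $W,S$ and of $W,S'$ respectively.
\end{prop}

\begin{proof}
By the K\"unneth formula and Poincar\'e duality, the space in question is $H_*(X_r\times X_j)^G$. Let $Z_d\subseteq X_r\times X_j$ be the locus where $W=S\cap S'$ has dimension $d$. The unions $Z_{\ge d}=\bigcup_{e\ge d}Z_e$ are closed.

Suppose that $Z_d$ is nonempty. Fix coordinate subspaces $S_0,S_0'$ of dimensions $r,j$ that meet in dimension $d$, and put
\[
\widetilde Z_d=\{g\in\GL_n\mid (gS_0,gS_0')\in Z_d\}.
\]
The condition on $g$ is the vanishing of $r^2+j^2-d^2$ specified entries of $g^*g$. So the Gram map identifies $\widetilde Z_d/G$ with an open subset of a vector space. It follows that $Z_d$ is smooth, that $G$ permutes its components transitively, and that
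\begin{equation}\label{eq:expected}
\begin{split}
\dim Z_d&=d(n-d)+(r-d)(n-r)+(j-d)(n-j)-(r^2+j^2-d^2)\\
&=\dim X_{d,r}+\dim X_{d,j}-\dim X_d .
\end{split}
\end{equation}
It also follows, by \eqref{eq:pure}, that $PH^*(\widetilde Z_d)^G=K$.

Now $\widetilde Z_d$ is an affine space bundle over the fibre product of the frame bundles of $W$, $S/W$, $S'/W$ and $V/(S+S')$ on $Z_d$. Apply Lemma~\ref{lemm:frame} and take $G$-invariants. The quotient of $PH^*(Z_d)^G$ by the Chern classes of these bundles is then $K$. Hence $PH^*(Z_d)^G$ is generated as an algebra by the Chern classes of $W$, $S$ and $S'$.

Let $\delta$ be the diagonal embedding of $X_d$. The map \eqref{eq:corr} is induced by the image in $X_r\times X_j$ of the refined intersection class \cite[Chapters 6--8]{Fu}
\[
\phi\phi'\cap\delta^![X_{d,r}\times X_{d,j}]\in PH_*(X_{d,r}\times_{X_d}X_{d,j})^G .
\]
The fibre product maps properly to $Z_{\ge d}$, and bijectively over $Z_d$. There the intersection is proper, by \eqref{eq:expected}. Its multiplicities are positive, and they are equal on all components by $G$-invariance. So the image of this class in $PH_*(Z_{\ge d})^G$ restricts to a nonzero multiple of $\phi\phi'\cap[Z_d]$.

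We have seen that such classes span $PH_*(Z_d)^G$. By \eqref{eq:pure} and descending induction on $d$, the classes constructed for all indices $\ge d$ span $PH_*(Z_{\ge d})^G$. The case $d=0$ is the proposition.
\end{proof}

\subsection{The module structure}

\begin{lemm}\label{lemm:mult}
The irreducible constituents of $H^*(X_r)$ are $L_0,\dots,L_r$, and $L_j$ has multiplicity $\binom{n-r-j}{r-j}$.
\end{lemm}

\begin{proof}
The complete flags whose $r$-th member lies in $X_r$ form a flag bundle over $X_r$, with Euler characteristic $r!\,(n-r)!\,\chi(X_r)$. This bundle is the disjoint union of the Deligne--Lusztig varieties of those $u$ that send $\{1,\dots,r\}$ into its complement. By \eqref{eq:DL}, the coefficient of $L_\lambda$ in $\chi(X_r)$ is $\varepsilon_\lambda$ times the trace of
\[
\frac1{r!\,(n-r)!}\sum_u u
\]
on the Specht module of shape $\lambda$. This operator maps into the $\mathfrak S_r\times\mathfrak S_{n-r}$-invariants. These form a line if $\lambda=(n-j,j)$ with $j\le r$, and vanish otherwise. On that line the operator acts by the corresponding eigenvalue of the Kneser graph on $r$-subsets, which is $(-1)^j\binom{n-r-j}{r-j}$ \cite{Lo}.

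All the maps \eqref{eq:corr} preserve the parity of the degree. By Proposition~\ref{prop:corr} with $j=r$, no irreducible module occurs in both even and odd degree. So there is no cancellation in $\chi(X_r)$.
\end{proof}

In particular, $H^*(X_j)$ contains exactly one copy of $L_j$, which we call $N_j$, and it is the only constituent that occurs in no $H^*(X_d)$ with $d<j$. By Poincar\'e duality, $N_j$ is self-dual and lies in the middle degree $j(n-2j)$. Multiplication by a Chern class of positive degree is $G$-equivariant and changes the degree. So these classes annihilate $N_j$, and the ideal they generate meets $N_j$ trivially.

\begin{prop}\label{prop:module}
Let $\iota=\pi_*\sigma^*\colon H^*(X_j)\to H^*(X_r)$ for $j\le r$. Then $\iota(N_j)\subseteq H^{jm}(X_r)$, and multiplication induces an isomorphism from $N_j\otimes R_{r-j,m}$ onto the $L_j$-isotypic part of $H^*(X_r)$.
\end{prop}

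\begin{proof}
The degree of $\iota(N_j)$ is $j(n-2j)-2j(r-j)=jm$. The isotypic part is spanned by the images of $N_j$ under the maps \eqref{eq:corr}. Those with $d<j$ factor through $H^*(X_d)$, so they annihilate $N_j$.

For $d=j$ and $\xi\in N_j$, the positive degree Chern classes of $W$ annihilate $\sigma^*\xi$. By the projection formula, the isotypic part is therefore $R_{r,m}\cdot\iota(N_j)$. Furthermore,
\[
c_i(S)\,\sigma^*\xi=c_i(S/W)\,\sigma^*\xi=0\qquad(i>r-j).
\]
So $N_j\otimes R_{r-j,m}$ surjects onto the isotypic part. By Lemma~\ref{lemm:R}, $\dim R_{r-j,m}=\binom{n-r-j}{r-j}$. Lemma~\ref{lemm:mult} shows that the surjection is an isomorphism.
\end{proof}

\subsection{The algebra $\B$}

Fix $j$ and let $M$ be the space of $j\times j$ matrices. For $D\subseteq M$ locally closed, put
\[
\HH^*(D)=H^*_c\bigl(D\times V^j,\ \AS(\tr(Ax^*x))\bigr),\qquad (A,x)\in D\times V^j .
\]
The group $\GL_j$ acts by $(A,x)\mapsto(hAh^*,xh^{-1})$ and preserves the function $\tr(Ax^*x)$. We need two kinds of subsets $D$.

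The first is $D=\GL_j$. The map
\begin{equation}\label{eq:cover}
\kappa\colon\GL_j\times V^j\to\GL_j\times V^j,\qquad(h,y)\mapsto(hh^*,yh^{-1})
\end{equation}
is an \'etale Galois covering with group $\U_j(q)$, and it pulls $\tr(Ax^*x)$ back to $\tr y^*y$. Translations act trivially on $H_c^*(\GL_j)$. Hence
\begin{equation}\label{eq:open}
\HH^{*+nj}(\GL_j)\cong H^*_c(\GL_j)\otimes\B_j,
\end{equation}
compatibly with $G$ and with the Frobenius over $\F_{q^2}$.

The second is the linear space $M_E=\{A\mid E\subseteq\ker A\}$, for a subspace $E\subseteq\Bbbk^j$ of dimension $e$. Using the action of $\GL_j$, we may take $E$ to be spanned by the first $e$ coordinate vectors. Then $\tr(Ax^*x)$ vanishes for all $A\in M_E$ exactly when $x$ lies in
\[
Y_e=\{x\in V^j\mid\beta(x_s,x_t)=0\text{ for all }s>e\text{ and all }t\}.
\]
Stratify $Y_e$ by the dimension $d\le j-e$ of $W=\langle x_{e+1},\dots,x_j\rangle$. A point of the $d$-th stratum consists of
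\begin{equation}\label{eq:strata}
W\in X_d,\qquad\text{a surjection }\Bbbk^{j-e}\to W,\qquad e\text{ vectors in }W^\perp .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
Let $g\in G$ and $T=q^{2\nu}$ with $\nu\ge1$. Let $\Phi$ be the composite of $g$ with the $T$-power Frobenius. Then $V^\Phi$ is an $\F_T$-form of $V$ on which $\beta$ takes values in $\F_T$. By \eqref{eq:open} and the trace formula,
\[
(-1)^{nj}\,|\GL_j(\F_T)|\,\tr(\Phi\mid\B_j)=\sum_{A\in\GL_j(\F_T)}\ \sum_{x\in(V^\Phi)^j}\psi(\tr(Ax^*x))
\]
for a nontrivial additive character $\psi$ of $\F_T$. Apply M\"obius inversion on the lattice of subspaces of $\ker A$, and count points using \eqref{eq:strata}. The right side becomes
\[
\sum_e(-1)^eT^{\binom e2}\gauss{j}{e}_T\,T^{j(j-e)}\sum_d|X_d^\Phi|\,\gauss{j-e}{d}_T\,|\GL_d(\F_T)|\,T^{e(n-d)} .
\]
We have $\gauss je_T\gauss{j-e}d_T=\gauss jd_T\gauss{j-d}e_T$, and the $q$-binomial theorem gives
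\[
\sum_e(-1)^eT^{\binom e2}\gauss{j-d}{e}_TT^{e(n-d-j)}=\prod_{i=1}^{j-d}(1-T^{n-2d-i}).
\]
Therefore, with integers $b_d$ independent of $\nu$,
\[
(-1)^{nj}\tr(\Phi\mid\B_j)=\sum_{d\le\min(j,n/2)}(-1)^{j-d}\,T^{b_d}\gauss{n-2d-1}{j-d}_T|X_d^\Phi| .
\]
The Gaussian coefficient is a Laurent polynomial in $T$, also when $n-2d-1=-1$. Thus both sides are finite linear combinations of exponential functions of $\nu$, and the identity extends to $\nu=0$. Since $g$ was arbitrary, we obtain an identity of virtual $G$-modules
\[
\sum_j(-1)^{nj}\,\B_j\,y^j=\sum_{d\le n/2}\chi(X_d)\,y^d(1-y)^{n-2d-1}.
\]

By Proposition~\ref{prop:module}, $\chi(X_d)=\sum_{i\le d}(-1)^{ni}\binom{n-d-i}{d-i}L_i$. We also have
\[
\sum_{e\le s/2}\binom{s-e}{e}y^e(1-y)^{s-2e}=\frac{1-(-y)^{s+1}}{1+y},
\]
because the two sides agree for $s=0,1$ and satisfy $u_s=(1-y)u_{s-1}+yu_{s-2}$. Taking $s=n-2i$ gives
\begin{equation}\label{eq:Bseries}
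\sum_j(-1)^{nj}\,\B_j\,y^j=\sum_{i\le n/2}(-1)^{ni}L_i\,y^i\,\frac{1-(-y)^{n-2i+1}}{1-y^2}.
\end{equation}
If $j\le(n+1)/2$ and $i\le n/2$, then $i+j\le n$. So the term $(-y)^{n-2i+1}$ does not contribute to the coefficient of $y^j$, and the proposition follows.
\end{proof}

\begin{lemm}\label{lemm:degenerate}
For $j\le n/2$, the module $L_j$ does not occur in $\HH^*(M\setminus\GL_j)$.
\end{lemm}

\begin{proof}
Let $E\ne0$. By (A2), $\HH^*(M_E)$ is a shift of $H_c^*(Y_e)$. Each stratum \eqref{eq:strata} is a vector bundle over the bundle of surjections $\Bbbk^{j-e}\to W$ on $X_d$. The latter is the restriction of a $\GL_n$-homogeneous bundle on the Grassmannian, so its direct image sheaves are $G$-equivariantly constant. Since $d<j$, Lemma~\ref{lemm:mult} shows that $L_j$ does not occur in $\HH^*(M_E)$.

Put $M_E^\circ=\{A\mid\ker A=E\}$. We claim that $L_j$ does not occur in $\HH^*(M^\circ_E)$ either, and argue by descending induction on $\dim E$. Stratify $M_E\setminus M_E^\circ$ by rank. Each stratum maps to a Grassmannian by $A\mapsto\ker A$, with fibres $M_{E'}^\circ$ for $E'\supsetneq E$. By base change and the Leray spectral sequence, $L_j$ does not occur in $\HH^*(M_E\setminus M_E^\circ)$. The claim follows from the long exact sequence. The same stratification, applied to $M\setminus\GL_j$, now proves the lemma.
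\end{proof}

\subsection{The homomorphism from $\B$ to $H^*(X_r)$}

Let $\mathcal T_{r,j}\subseteq X_r\times V^j$ be the total space of $S^{\oplus j}$. It is proper over $V^j$, and $x^*x$ vanishes on it. Pullback followed by integration along the fibres gives a $G$-equivariant map
\[
\omega^{\otimes j}\longrightarrow H_c^{nj}(\mathcal T_{r,j})\cong H^{jm}(X_r).
\]
The action of $\U_j(q)$ on $\mathcal T_{r,j}$ extends to the connected group $\GL_j$, so it is trivial on cohomology. Hence the map factors through $\B_j$. Since $\mathcal T_{r,i+j}=\mathcal T_{r,i}\times_{X_r}\mathcal T_{r,j}$, these maps together form a homomorphism of graded algebras
\[
\theta_r\colon\B\to H^*(X_r).
\]

\begin{prop}\label{prop:theta}
For $j\le r\le n/2$ we have $\theta_r(L_j)=\iota(N_j)$.
\end{prop}

\begin{proof}
On $X_{j,r}$, restricting the Thom class of $S^{\oplus j}$ to $W^{\oplus j}$ gives
\[
\sigma^*\theta_j(v)=\pi^*\theta_r(v)\cdot c_{r-j}(S/W)^j\qquad(v\in\B_j).
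\]
As $\pi_*(c_{r-j}(S/W)^j)=1$, we get $\theta_r=\iota\theta_j$ on $\B_j$. Since $L_j$ occurs once in $\B_j$, it suffices to prove that $\theta_j(\B_j)$ contains $N_j$.

Recall that $Y_0=\{x\in V^j\mid x^*x=0\}$. The map defining $\theta_j$ factors as
\[
\omega^{\otimes j}\xrightarrow{\ \alpha\ }H^{nj}_c(Y_0)\xrightarrow{\ \alpha'\ }H_c^{nj}(\mathcal T_{j,j}).
\]
We show that both maps are surjective on $L_j$-isotypic parts.

For $\alpha$, consider the composite
\[
\omega^{\otimes j}\longrightarrow\HH^{nj+2j^2}(\GL_j)\longrightarrow\HH^{nj+2j^2}(M)\cong H_c^{nj}(Y_0).
\]
The first arrow is the Gysin map of $\{1\}\times V^j$, the second is extension by zero, and the isomorphism is (A2). The Gysin map is the product with the class of the point $1$, taken with supports and pulled back from $M$. It therefore commutes with restriction to $M\times Y_0$, and the composite is $\alpha$.

The first arrow is surjective. Indeed, on the source of the covering \eqref{eq:cover}, the Gysin map of $\{1\}\times V^j$ is onto $H_c^{2j^2}(\GL_j)\otimes\omega^{\otimes j}$, and $\kappa_*$ is surjective. The second arrow is bijective on $L_j$-isotypic parts by Lemma~\ref{lemm:degenerate}. This deals with $\alpha$.

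For $\alpha'$, let $O\subseteq Y_0$ be the open set of matrices of rank $j$. It is isomorphic to its preimage in $\mathcal T_{j,j}$, which is the frame bundle of $S$ over $X_j$. So the image of $\alpha'$ contains the image of $H^{nj}_c(O)\to H_c^{nj}(\mathcal T_{j,j})$. This last map is Poincar\'e dual to the pullback $H^{j(n-2j)}(X_j)\to H^{j(n-2j)}(O)$. The pullback is injective on $N_j$ by Lemma~\ref{lemm:frame}, because $N_j$ meets the ideal of the Chern classes trivially. As $N_j$ is self-dual, this deals with $\alpha'$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Now $r,m\ge1$. Write $\theta=\theta_r$. Propositions~\ref{prop:module} and~\ref{prop:theta} give \eqref{eq:module}, and in particular $H^*(X_r)^G=R_{r,m}$. They also give $c_i\theta(L_j)=0$ for $j\le r$ and $i+j>r$. Lemma~\ref{lemm:mult} gives $\theta(L_{r+1})=0$.

We next compute $\theta(\gamma)$, an element of degree $2m$ in $R_{r,m}$. Since $\B_1=L_1$ and $\B_2=\B_1\B_1$, it is annihilated by $c_r$. By Lemma~\ref{lemm:R}(3), it is a scalar multiple of $a_m$. By \eqref{eq:module} and Poincar\'e duality, there are $\phi\in R_{r,m}$ and $v,w\in L_1$ with $\int\phi\,\theta(vw)\ne0$. Averaging $vw$ over $G$ shows that $\theta(\gamma)\ne0$. After multiplying $\theta$ on $\B_j$ by $\tau^j$ for a suitable $\tau\in K^\times$, we may assume that $\theta(\gamma)=a_m$.

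We thus have a surjective homomorphism
\[
\mathcal A=\B[c_1,\dots,c_r,a_1,\dots,a_m]/I\longrightarrow H^*(X_r),
\]
and it remains to bound $\dim\mathcal A$. Suppose that $i+2e\le r+1$ with $e\ge1$. Then $e\le r-i$, so $\theta(\gamma^eL_i)=a_m^e\theta(L_i)$ is nonzero by \eqref{eq:module} and Lemma~\ref{lemm:R}(4). Hence $\gamma^eL_i\ne0$ in $\B$, and Proposition~\ref{prop:B} yields
\[
\B_j=L_j\oplus\gamma L_{j-2}\oplus\gamma^2L_{j-4}\oplus\cdots\qquad(j\le r+1).
\]
In $\mathcal A$ we therefore have $\B_{r+1}\subseteq a_m\B_{r-1}$. Since $\B$ is generated by $\B_1$, it follows that $\B_j\subseteq a_m\B_{j-2}$ in $\mathcal A$ for all $j>r$. So $\mathcal A=\sum_{j\le r}R_{r,m}L_j$. By the relations $c_iL_j=0$, the $j$-th summand is a quotient of $L_j\otimes R_{r-j,m}$. Thus $\dim\mathcal A\le\dim H^*(X_r)$ by \eqref{eq:module}, and the homomorphism is an isomorphism.
\end{proof}

\begin{proof}[Proof of the corollaries]
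Corollary~\ref{coro:betti} follows from \eqref{eq:module}, \eqref{eq:dim} and Lemma~\ref{lemm:R}(2).

If $m=1$, Lemma~\ref{lemm:R} gives $R_{r,1}=K[a_1]/(a_1^{r+1})$. Since $a_1=\theta(\gamma)$, the map $\theta$ is surjective. By \eqref{eq:Bseries} and \eqref{eq:module}, both $\B$ and $H^*(X_r)$ consist of $r-i+1$ copies of $L_i$ for each $i\le r$. This proves Corollary~\ref{coro:max}.

For Corollary~\ref{coro:mac}, write $c(z)=\prod_{i=1}^r(1-y_iz)$. In the notation of \cite[VI.2]{Ma},
\[
\frac1{c(z)\,c(-qz)}=\sum_{d\ge0}g_d(y;-q,q^2)\,z^d .
\]
By Lemma~\ref{lemm:R}(1), $R_{r,m}$ is the ring of symmetric polynomials in $y_1,\dots,y_r$ modulo the $g_d$ with $d>m$. The $P_\lambda$ are defined at these parameters because $-q$ is not a root of unity. By the Pieri rule \cite[VI (6.24)]{Ma}, $g_dP_\mu$ is a combination of $P_\lambda$ with $\lambda/\mu$ a horizontal $d$-strip, and hence with $\lambda_1\ge d$. So the ideal of relations lies in the span of the $P_\lambda$ with $\lambda_1>m$. Both spaces have codimension $\binom{r+m}{m}$, so they are equal.
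\end{proof}

\section{Open questions}

We close with some problems that our method leaves unresolved.

\begin{itemize}
\item The proof divides by the numbers $1-(-q)^d$ and by the orders of unitary groups. What is the ring $H^*(X_r,\mathbb Z_\ell)$ when $\ell$ divides $|G|$?

\item Cheng \cite{Ch} also studies the Fano schemes of singular $q$-bic hypersurfaces. Do their cohomology rings have a similar presentation in terms of the type of the degenerate form?

\item Corollary~\ref{coro:mac} realizes the structure constants of the Macdonald polynomials at $(-q,q^2)$ in the cohomology of a smooth projective variety. Which other specializations arise in this way?

\item Is there an analogue of Corollary~\ref{coro:max} for the Deligne--Lusztig varieties of orthogonal groups that occur in Shimura varieties, with symplectic groups in place of the $\U_j(q)$?
\end{itemize}

\end{document}
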